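# Regularization and the small-ball method in one-bit compressed sensing: linear programming is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error rate of the linear program of Plan and Vershynin, which estimates the direction of a sparse vector in $\mathbb R^d$ from the signs of $N$ random linear measurements. For Gaussian measurements, its worst-case error over all $s$-sparse vectors is of the order of
$$\min\Big\{1,\ \frac sN\Big(\log\frac{ed}{s}+\log\frac{eN}{s}\Big)\Big\},$$
and no decoder, efficient or not, does better. For a fixed signal the second logarithm disappears, and that rate is optimal as well.

The upper bounds hold for all isotropic log-concave measurements and for approximately sparse signals. They extend to low-rank matrices and, after regularization, to adversarially corrupted signs. The proof combines the sparsity equation of Lecué and Mendelson with a small-ball estimate in a thin slab.

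## 1 Introduction

This article is about *one-bit compressed sensing*, a problem introduced in [BB]. Let $X_1,\dots,X_N$ be independent copies of a random vector $X\in\mathbb R^d$, and let $t^*\in S^{d-1}$ be unknown. One observes the $X_i$ and the signs
$$Y_i=\operatorname{sign}\langle X_i,t^*\rangle,\qquad 1\le i\le N .$$
Signs carry no information on length, so the error of an estimate $t\ne0$ is
$$\operatorname{err}(t)=\Big\|\frac{t}{\|t\|_2}-t^*\Big\|_2 .$$
We would like to know how small this error can be made when $t^*$ is sparse, and at what computational cost.

If cost is ignored, one may search for a sparse vector that reproduces the signs. For Gaussian measurements this gives an error of order $s/N$ up to logarithmic factors, and the decay $1/N$ cannot be improved [JLBB]. The first tractable method with a guarantee of this kind of recovery is due to Plan and Vershynin [PV1]. Given a norm $\Psi$, set $Z=N^{-1}\sum_iY_iX_i$ and
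$$\hat t\in\operatorname{argmin}\big\{\Psi(t):\ Y_i\langle X_i,t\rangle\ge0\text{ for every }i,\ \ \langle Z,t\rangle=1\big\}.\tag{1.1}$$
When $\Psi=\|\cdot\|_1$ this is a linear program. It has no tuning parameter, and it is the one-bit counterpart of basis pursuit.

**Theorem 1.1** [PV1]. *Let $X$ be a standard Gaussian vector, $\Psi=\|\cdot\|_1$ and $N\gtrsim s\log(2d/s)$. With high probability, for every $t^*\in S^{d-1}\cap\sqrt sB_1^d$,*
$$\operatorname{err}(\hat t)\lesssim\Big(\frac sN\log\Big(\frac{2d}s\Big)\log\Big(\frac{2d}N+\frac{2N}d\Big)\Big)^{1/5}.$$

The gap between $N^{-1/5}$ and $N^{-1}$ has motivated much of the later work (see the survey [D]). Sharper bounds on hyperplane tessellations lead to $N^{-1/3}$ over $\ell_1$ balls [OR, DM, JMPS], and the generalized LASSO gives $N^{-1/2}$ [PV2]. For the maximum $\ell_1$-margin classifier, which differs from (1.1) only in its normalization, the decay $N^{-1/3}$ is sharp up to logarithms even when $t^*$ is sparse [SDY].

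Tractable methods known to decay like $1/N$ are iterative and require $s$ as an input [FJPY, MM1, CY]. The best uniform guarantee we know of is for binary iterative hard thresholding with Gaussian measurements [MM1]. It reaches an error $\varepsilon$ when
$$N\gtrsim\frac s\varepsilon\Big(\log\frac ds+\log\frac1\varepsilon\Big)\sqrt{\log\frac1\varepsilon}.\tag{1.2}$$
To our knowledge, two questions have remained open. Does (1.1), or any single convex program, attain the decay $1/N$? And what is the optimal rate, logarithms included? We answer both.

Our starting point is an idea from least-squares regression. Lecué and Mendelson [LM] analyse a regularized estimator on the boundary of the set $t^*+(\rho B_\Psi\cap rB_2^d)$. On the Euclidean part of the boundary, a small-ball estimate makes the loss large. On the other part the penalty is large, provided that $\Psi$ has enough subgradients near $t^*$. They call this last condition the *sparsity equation*.

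The sparsity equation makes no reference to the loss, and so it can be used for (1.1). The small-ball estimate has to be replaced, because two directions at distance $r$ produce different signs on only about $rN$ sample points. We look for those points in a slab of width $\sim r$ near the hyperplane orthogonal to $t^*$. There the problem behaves like a linear one with $rN$ measurements.

**Our main result (Theorem 3.2) shows that if the sparsity equation holds at scale $r$, then (1.1) has error at most $2r$ as soon as $rN$ exceeds the complexity of the set $(\rho/r)B_\Psi\cap B_2^d$. Uniformity over a class of signals costs only the metric entropy of that class.**

We work under the following assumption, a form of which appears in [DKTZ].

**Assumption 1.1.** *Let $d\ge2$. There is $L\ge1$ such that, for every orthonormal pair $v,e$, the vector $(\langle X,v\rangle,\langle X,e\rangle)$ has a density $f$ with*
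$$f(z)\le Le^{-\|z\|_2/L}\ \text{ for all }z,\qquad f(z)\ge1/L\ \text{ when }\|z\|_2\le1/L .$$

Every centred, isotropic, log-concave vector satisfies this with an absolute constant $L$ [LV, KLT]. In particular, the standard Gaussian vector does.

**Sparse vectors.** Let $\Psi=\|\cdot\|_1$, and let $\sigma_s(t)$ be the $\ell_1$ distance from $t$ to the set of $s$-sparse vectors.

**Theorem 1.2.** *Under Assumption 1.1, let $1\le s\le\min\{d,N\}$ and $0<\delta<1$.*

1. *For each $t^*\in S^{d-1}$, with probability at least $1-\delta$,*
$$\operatorname{err}(\hat t)\lesssim_L\frac{s\log(ed/s)+\log(2/\delta)}N+\frac{\sigma_s(t^*)}{\sqrt s}.$$
2. *With probability at least $1-\delta$, simultaneously for all $t^*\in S^{d-1}$,*
$$\operatorname{err}(\hat t)\lesssim_L\frac{s\log(ed/s)+s\log(eN/s)+\log(2/\delta)}N+\frac{\sigma_s(t^*)}{\sqrt s}.$$

The second part removes the factor $\sqrt{\log(1/\varepsilon)}$ from (1.2), and it needs neither Gaussian measurements nor knowledge of $s$. It also covers signals that merely satisfy $\|t^*\|_1\le\sqrt k$: optimizing over $s$ gives the error $(k\log(edN)/N)^{1/3}$.

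The first part has a consequence in learning theory. Under Assumption 1.1, the probability that two homogeneous halfspaces disagree is at most $2L^3$ times their angle. Hence one linear program learns an $s$-sparse halfspace to accuracy $\varepsilon$ from $O((s\log(ed/s)+\log(2/\delta))/\varepsilon)$ examples, under any isotropic log-concave distribution. This was known for $s=d$ [BL], and for general $s$ with additional logarithmic factors [Z].

Both rates are optimal.

**Theorem 1.3.** *Let $3\le s\le\min\{d,N\}$.*

1. *Under Assumption 1.1, for every estimator $\tilde t$ there is an $s$-sparse $t^*\in S^{d-1}$ such that, with probability at least $1/4$,*
$$\|\tilde t-t^*\|_2\gtrsim_L\min\Big\{1,\frac sN\log\frac{ed}s\Big\}.$$
2. *If $X$ is a standard Gaussian vector, then with probability at least $1/2$ there are $s$-sparse unit vectors $t,t'$ that produce the same $N$ signs and satisfy*
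$$\|t-t'\|_2\gtrsim\min\Big\{1,\frac sN\Big(\log\frac{ed}s+\log\frac{eN}s\Big)\Big\}.$$

**Low-rank matrices.** Identify $\mathbb R^d$ with $\mathbb R^{m\times n}$ and let $\Psi$ be the trace norm, so that (1.1) is a semidefinite program. Here $\sigma_s(t)$ is the trace-norm distance from $t$ to the matrices of rank at most $s$.

**Theorem 1.4.** *Let $1\le s\le\min\{m,n\}$ and $k=s(m+n)\le N$. Then Theorem 1.2 holds for the trace norm, with $s\log(ed/s)$ replaced by $k$ and $s\log(eN/s)$ replaced by $k\log(eN/k)$. If $\max\{m,n\}\ge3$, Theorem 1.3 holds for matrices of rank at most $s$ with the same replacements.*

Slower polynomial rates for semidefinite programming were obtained in [FL]. Projected gradient descent is known to attain $k/N$ up to logarithmic factors [CY].

**Corrupted signs.** Suppose that an adversary who knows $t^*$ and the $X_i$ flips at most $\tau N$ of the signs. Let $Y_i$ now be the signs received, and form $Z$ from them. Write $y_-=\max\{-y,0\}$ and, for $\lambda>0$, consider
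$$\hat t_\lambda\in\operatorname*{argmin}_{\langle Z,t\rangle=1}\Big(\frac1N\sum_{i=1}^N\big(Y_i\langle X_i,t\rangle\big)_-+\lambda\Psi(t)\Big).\tag{1.3}$$
This one-sided loss is the one used in [JLBB, JMPS]. Put $\omega(\tau)=\tau\log(e/\tau)$ in general, $\omega(\tau)=\tau\sqrt{\log(e/\tau)}$ when $X$ is standard Gaussian, and $\omega(0)=0$.

**Theorem 1.5.** *There are constants $c_1,c_2,c_3$ that depend only on $L$ for which the following holds. In the setting of Theorem 1.2, let*
$$r=c_1\Big(\frac{s\log(ed/s)+s\log(eN/s)+\log(2/\delta)}N+\omega(\tau)\Big),\qquad\lambda=\frac{c_2r}{\sqrt s}.$$
*With probability at least $1-\delta$, one has $\operatorname{err}(\hat t_\lambda)\le2r$ for every unit $t^*$ with $\sigma_s(t^*)\le c_3\sqrt s\,r$ and every choice of at most $\tau N$ flips. The same is true for the trace norm, with the replacements of Theorem 1.4.*

For Gaussian measurements, this is the dependence on $\tau$ obtained for hard thresholding in [MM2].

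### 1.1 Notation

We write $A\lesssim B$ if $A\le cB$ for an absolute constant $c$, and $A\lesssim_LB$ if $c$ depends only on $L$. The unit ball of $\Psi$ is $B_\Psi$ and the dual norm is $\Psi^*$. The empirical mean is $P_Ng=N^{-1}\sum_ig(X_i)$, and $P_{v^\perp}$ is the orthogonal projection onto $v^\perp$.

We set $\operatorname{sign}(0)=1$. All statements apply to every minimizer. If a program is infeasible its error is defined to be $2$, so an error bound of $2$ or more always holds.

## 2 Preliminaries: the one-sided functional

### 2.1 The decomposition of the excess loss

Let $Y_i^0=\operatorname{sign}\langle X_i,t^*\rangle$, and let $J=\{i:Y_i\ne Y_i^0\}$ be the set of flipped signs. Denote by $\mathcal L^\lambda(h)$ the value of the objective in (1.3) at $t^*+h$ minus its value at $t^*$. The function $\mathcal L^\lambda$ is convex and vanishes at $0$. Since $(-y)_-=y_-+y$,
$$\mathcal L^\lambda(h)=\mathcal Q(h)+\mathcal M(h)+\lambda\big(\Psi(t^*+h)-\Psi(t^*)\big),\tag{2.1}$$
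where
$$\mathcal Q(h)=\frac1N\sum_{i=1}^N\big(Y_i^0\langle X_i,t^*+h\rangle\big)_-,\qquad\mathcal M(h)=\frac1N\sum_{i\in J}Y_i^0\langle X_i,h\rangle .$$
These terms take the place of the quadratic and multiplier components in [LM]. The first is nonnegative, and the second vanishes when there are no flips.

Note that $\mathcal Q(h)=0$ whenever $h$ is a small multiple of $t^*$. A lower bound on $\mathcal Q$ must therefore use the normalization, which restricts $h$ to $Z^\perp$.

**Definition 2.1.** For $K\subset B_2^d$, let $D(K)$ be the smallest $D\ge1$ for which there is a set $A\subset4B_2^d$ with $|A|\le e^D$ and $K\subset\operatorname{conv}A$.

**Theorem 2.2.** *Under Assumption 1.1 there are constants $\theta,\eta,c\in(0,1)$ and $C\ge1$, depending only on $L$, for which the following holds. Let $K\subset B_2^d$ be compact, let $V\subset S^{d-1}$ be finite and nonempty, and let $0\le\tau\le1$. Assume that*
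$$C\max\Big\{\frac{D(K)+\log|V|}N,\ \omega(\tau)\Big\}\le r\le1.\tag{2.2}$$
*There is an event $\mathcal A$ of probability at least $1-e^{-crN}$ on which, for every unit vector $t^*\in V+\eta rK$ and every $J$ with $|J|\le\tau N$:*

- *$\langle Z,t^*\rangle>0$;*
- *$|\mathcal M(h)|\le\theta r^2/8$ for every $h\in rK$;*
- *$\mathcal Q(h)\ge\theta r^2$ for every $h\in rK\cap Z^\perp$ with $\|h\|_2=r$.*

The proof follows the small-ball method of [M]. Restricting attention to a slab is a familiar device in margin-based learning [BL], and local estimates on hyperplane tessellations appear in [OR, DM].

### 2.2 The small-ball estimate in a slab

Set $b=16L^3$ and $\mu=1/(16L^4)$. Fix $v\in S^{d-1}$, $x\in4B_2^d$ and an interval $I$. Integrating the upper bound of Assumption 1.1 in a plane that contains $v$ and $x$ gives
$$\mathbb Ee^{|\langle X,x\rangle|/b}\le b,\qquad\mathbb E\,1_I(\langle X,v\rangle)\,e^{|\langle X,x\rangle|/b}\le b|I|.\tag{2.3}$$
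Consequently, for every $x\in\mathbb R^d$,
$$\mathbb E|\langle X,x\rangle|\le b^2\|x\|_2,\qquad\mathbb E\,1_I(\langle X,v\rangle)|\langle X,x\rangle|\le b^2|I|\,\|x\|_2.\tag{2.4}$$
The lower bound on the density, applied on $[\frac1{4L},\frac1{2L}]\times[-\frac1{2L},\frac1{2L}]$, gives $\mathbb E|\langle X,v\rangle|\ge\mu$.

**Lemma 2.3.** *Let $A\subset4B_2^d$ be finite. Let $W\subset\mathbb R^d$ and $p>0$ satisfy $\mathbb E1_W(X)e^{|\langle X,x\rangle|/b}\le bp$ for all $x\in A$. Let $\phi$ be $1$-Lipschitz with $\phi(0)=0$, and set $g_x=1_W\,\phi(\langle\cdot,x\rangle)$. For $0<\varepsilon\le1$, with probability at least $1-2|A|\exp(-\varepsilon^2pN/(16b^3))$,*
$$\sup_{x\in\operatorname{conv}A}|P_Ng_x-\mathbb Eg_x|\le\varepsilon p .$$

**Proof.** Let $(\epsilon_i)$ be independent random signs. We use the contraction inequality [LT, (4.20)]: if $G$ is convex and increasing and $T\subset\mathbb R^N$ is bounded, then
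$$\mathbb EG\Big(\sup_{y\in T}\sum_i\epsilon_i\phi(y_i)\Big)\le\mathbb EG\Big(\sup_{y\in T}\sum_i\epsilon_iy_i\Big).$$
Put $S=N\sup_x(P_Ng_x-\mathbb Eg_x)$ and $\nu=\varepsilon/(8b^3)$. A linear functional attains its maximum over $\operatorname{conv}A$ on $A$. So symmetrization and contraction give
$$\mathbb Ee^{\nu S}\le\mathbb E\exp\Big(2\nu\max_{x\in A}\sum_i\epsilon_i1_W(X_i)\langle X_i,x\rangle\Big)\le\sum_{x\in A}\Big(\mathbb E\cosh\big(2\nu1_W(X)\langle X,x\rangle\big)\Big)^N.$$
Since $2\nu b\le1$, comparing power series shows that $\cosh(2\nu y)-1\le4\nu^2b^2e^{|y|/b}$. Thus $\mathbb Ee^{\nu S}\le|A|\exp(4\nu^2b^3pN)$. Markov's inequality bounds the upper deviation, and replacing $\phi$ by $-\phi$ bounds the lower one. ∎

**Lemma 2.4.** *Let $A\subset4B_2^d$ be finite and $u>0$. With probability at least $1-|A|e^{-u}$, for all $x\in\operatorname{conv}A$ and all $J$ with $|J|\le\tau N$,*
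$$\frac1N\sum_{i\in J}|\langle X_i,x\rangle|\le C(L)\,\omega(\tau)+\frac{bu}N .$$

**Proof.** We may assume that $\tau>0$. Choose $y_0\ge0$ so that
$$\mathbb E\exp\big((|\langle X,x\rangle|-y_0)_+/b\big)\le1+\tau\qquad\text{for all }x\in4B_2^d .$$
By (2.3), $y_0=b\log(b/\tau)$ will do. In the Gaussian case, the Cauchy–Schwarz inequality and the Gaussian tail bound allow $y_0\lesssim\sqrt{\log(e/\tau)}$.

By Markov's inequality and the union bound, with the stated probability every $x\in A$ satisfies $\sum_i(|\langle X_i,x\rangle|-y_0)_+\le b(\tau N+u)$. This extends to $\operatorname{conv}A$ by convexity. Therefore $\sum_{i\in J}|\langle X_i,x\rangle|\le\tau Ny_0+b(\tau N+u)$. ∎

**Proof of Theorem 2.2.** Set
$$\kappa=\frac\mu{16b^2},\qquad a=\frac\kappa{28L},\qquad\eta=\frac a{32L^2b^2},\qquad\theta=\frac{a^2}{16L^2},$$
and let $\phi(y)=\min\{a,(y+4a)_-\}$. Take $A$ as in Definition 2.1. For $v\in V$ put
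$$A_v=A\cup P_{v^\perp}A\cup\{v\},\qquad W_v=\{x:\ ar\le\langle x,v\rangle\le2ar\}.$$
The convex hull of $A_v$ contains $K$, $P_{v^\perp}K$ and $v$.

Let $\mathcal A$ be the event on which the following hold for all $v\in V$ and all $x\in\operatorname{conv}A_v$:

- **(a)** $P_N|\langle\cdot,x\rangle|$ is within $\kappa$ of its mean.
- **(b)** $P_N1_{W_v}\phi(\langle\cdot,x\rangle)$ and $P_N1_{W_v}|\langle\cdot,x\rangle|$ are within $a^2r/(8L^2)$ of their means.
- **(c)** $N^{-1}\sum_{i\in J}|\langle X_i,x\rangle|\le\theta r/8$ whenever $|J|\le\tau N$.

For (a), apply Lemma 2.3 with $W=\mathbb R^d$ and $p=1$. For (b), apply it with $W=W_v$ and $p=ar$. In both cases the hypothesis is (2.3). For (c), apply Lemma 2.4 with $u=\theta rN/(16b)$ and use $r\ge C\omega(\tau)$. Altogether,
$$\Pr(\mathcal A^c)\le21|V|e^{D(K)}e^{-c'(L)rN}.$$
By (2.2), this is at most $e^{-crN}$ when $C$ is large enough.

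Now fix a sample in $\mathcal A$, and write $t^*=v+\eta ru$ with $v\in V$ and $u\in K$. The bound on $\mathcal M$ is immediate from (c). We prove the other two claims in three steps.

*Step 1: the normalization.* By (a) and (2.4), $\eta rP_N|\langle\cdot,u\rangle|\le2\eta b^2\le\mu/16$. Also,
$$Y_i^0\langle X_i,v\rangle\ge|\langle X_i,v\rangle|-2\eta r|\langle X_i,u\rangle| .$$
Using (a) and (c) for $x=v$,
$$\langle Z,v\rangle\ge P_N|\langle\cdot,v\rangle|-\frac\mu8-\frac2N\sum_{i\in J}|\langle X_i,v\rangle|\ge\mu-\kappa-\frac\mu8-\frac\theta4\ge\frac\mu2 .$$
Since $|\langle Z,x\rangle|\le P_N|\langle\cdot,x\rangle|$ for every $x$, it follows that $\langle Z,t^*\rangle\ge\mu/2-\mu/16>0$.

*Step 2: vectors in $Z^\perp$ are not aligned with $v$.* Let $w\in K\cap Z^\perp$ be a unit vector, and write $w=\beta v+w'$ with $w'=P_{v^\perp}w$. We claim that $\|w'\|_2\ge\kappa$. If not, then $|\beta|\ge1/2$, while (a) and (2.4) give
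$$|\langle Z,w'\rangle|\le b^2\kappa+\kappa\le\mu/8 .$$
Then $|\langle Z,w\rangle|\ge\mu/4-\mu/8>0$, a contradiction.

*Step 3: the slab.* For $w$ as in Step 2, put $e=w'/\|w'\|_2$ and consider the event
$$\big(\langle X,v\rangle,\langle X,e\rangle\big)\in[ar,2ar]\times\Big[-\frac1{2L},-\frac1{4L}\Big].$$
This rectangle lies in the disc of radius $1/L$, so the event has probability at least $ar/(4L^2)$. On it, $X\in W_v$ and $\langle X,w\rangle\le2a-\kappa/(4L)=-5a$, and so $\phi(\langle X,w\rangle)=a$. By (b) and (2.4),
$$P_N1_{W_v}\phi(\langle\cdot,w\rangle)\ge\frac{a^2r}{8L^2},\qquad\eta P_N1_{W_v}|\langle\cdot,u\rangle|\le2\eta b^2ar=\frac{a^2r}{16L^2}.\tag{2.5}$$

Next, for every $i$,
$$\big(Y_i^0\langle X_i,t^*+rw\rangle\big)_-\ge r\,1_{W_v}(X_i)\big(\phi(\langle X_i,w\rangle)-\eta|\langle X_i,u\rangle|\big).\tag{2.6}$$
To see this, suppose that the right-hand side is positive. Then $X_i\in W_v$, $\eta|\langle X_i,u\rangle|<a$ and $\langle X_i,w\rangle<-4a$. The first two facts give $0<\langle X_i,t^*\rangle<3ar$, so $Y_i^0=1$. The third then gives $\langle X_i,t^*+rw\rangle<-ar$. Thus the left-hand side exceeds $ar$, while the right-hand side is at most $ar$.

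Averaging (2.6) over $i$ and using (2.5), we obtain $\mathcal Q(rw)\ge\theta r^2$. ∎

## 3 The main result

It remains to control the penalty in (2.1). The next definition is taken from [LM].

**Definition 3.1.** Let $\Gamma_{t^*}(\rho)$ be the set of vectors $z$ with $\Psi^*(z)\le1$ such that $\langle z,t\rangle=\Psi(t)$ for some $t$ with $\Psi(t-t^*)\le\rho/20$. We say that $t^*$ satisfies the *sparsity equation at $(\rho,r)$* if
$$\sup_{z\in\Gamma_{t^*}(\rho)}\langle z,h\rangle\ge\frac{4\rho}5\qquad\text{whenever }\Psi(h)=\rho\text{ and }\|h\|_2\le r .$$

**Theorem 3.2.** *Let $\Psi$ be a norm, let $\rho,r>0$ and set $K=(\rho/r)B_\Psi\cap B_2^d$. Assume (2.2), and let $\mathcal A$ be the event of Theorem 2.2. On $\mathcal A$, the following hold for every unit vector $t^*\in V+\eta rK$ that satisfies the sparsity equation at $(\rho,r)$.*

1. *If no sign is flipped, then (1.1) is feasible and $\operatorname{err}(\hat t)\le2r$.*
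2. *If at most $\tau N$ signs are flipped and*
$$\frac\theta4\cdot\frac{r^2}\rho\le\lambda\le\frac\theta2\cdot\frac{r^2}\rho,$$
*then (1.3) is feasible and $\operatorname{err}(\hat t_\lambda)\le2r$.*

The argument follows the proof of [LM, Theorem 3.2], but takes place inside the random hyperplane $Z^\perp$. We show that $\mathcal L^\lambda$ is positive on the boundary of $rK$, extend this outwards by convexity, and then rescale the minimizers.

**Proof.** Fix $\lambda$ in the stated range. Let $h\in Z^\perp$ lie on the boundary of $rK=\rho B_\Psi\cap rB_2^d$. Then $\|h\|_2=r$ or $\Psi(h)=\rho$.

If $\|h\|_2=r$, then (2.1), Theorem 2.2 and the triangle inequality give
$$\mathcal L^\lambda(h)\ge\theta r^2-\frac{\theta r^2}8-\lambda\rho>0 .$$

Suppose instead that $\Psi(h)=\rho$. Take $z\in\Gamma_{t^*}(\rho)$ and a corresponding $t$. Then
$$\Psi(t^*+h)-\Psi(t^*)\ge\langle z,t^*+h\rangle-\langle z,t\rangle-\frac\rho{20}\ge\langle z,h\rangle-\frac\rho{10}.$$
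Taking the supremum over $z$, and recalling that $\mathcal Q\ge0$,
$$\mathcal L^\lambda(h)\ge-\frac{\theta r^2}8+\frac7{10}\lambda\rho>0 .$$

Any $h\in Z^\perp\setminus rK$ has the form $\gamma h_0$, where $\gamma>1$ and $h_0\in Z^\perp$ lies on the boundary of $rK$. By convexity, $\mathcal L^\lambda(h)\ge\gamma\mathcal L^\lambda(h_0)>0$. We have shown that
$$h\in Z^\perp\text{ and }\mathcal L^\lambda(h)\le0\quad\Longrightarrow\quad h\in rK.\tag{3.1}$$

Let $\alpha=\langle Z,t^*\rangle$, which is positive. The point $t^*/\alpha$ is feasible for (1.3), and the objective of (1.3) is positively homogeneous. Hence $h=\alpha\hat t_\lambda-t^*$ belongs to $Z^\perp$ and satisfies $\mathcal L^\lambda(h)\le0$.

If no sign is flipped, $t^*/\alpha$ is also feasible for (1.1). In that case $h=\alpha\hat t-t^*$ belongs to $Z^\perp$, and $\mathcal Q(h)=\mathcal M(h)=0$ and $\Psi(t^*+h)\le\Psi(t^*)$. Again $\mathcal L^\lambda(h)\le0$.

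In both cases (3.1) gives $\|h\|_2\le r$. Finally, $\operatorname{err}(t^*+h)\le2\|h\|_2$. ∎

## 4 The sparsity equation in two examples

We treat the $\ell_1$ norm and the trace norm together. The *degree* of $t$ is the size of its support in the first case and its rank in the second. The *terms* of $t$ are its coordinates, or the summands of its singular value decomposition, listed by decreasing size. An element of degree at most $k$ satisfies $\Psi(t)\le\sqrt k\|t\|_2$.

Throughout this section,
$$\rho=20\sqrt s\,r,\qquad K=20\sqrt sB_\Psi\cap B_2^d .$$
The first lemma is essentially Lemmas 4.2 and 4.4 of [LM]. We include the short proof.

**Lemma 4.1.** *If $\sigma_s(t^*)\le\sqrt s\,r$, then $t^*$ satisfies the sparsity equation at $(\rho,r)$.*

**Proof.** Choose $t$ of degree at most $s$ with $\Psi(t-t^*)\le\rho/20$, and let $\Psi(h)=\rho$ and $\|h\|_2\le r$.

For vectors, let $h_\perp$ be the restriction of $h$ to the complement of the support of $t$. For matrices, let $h_\perp=PhP'$, where $P$ and $P'$ project onto the orthogonal complements of the column space and the row space of $t$. In both cases $h-h_\perp$ has degree at most $2s$ and Euclidean norm at most $r$. Hence $\Psi(h-h_\perp)\le\sqrt{2s}\,r$.

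Let $z$ be the sum of the sign vectors of $t$ and $h_\perp$, each taken to be zero off its support. In the matrix case use the polar factors instead. Then $\Psi^*(z)\le1$, $\langle z,t\rangle=\Psi(t)$ and $\langle z,h_\perp\rangle=\Psi(h_\perp)$. So $z\in\Gamma_{t^*}(\rho)$, and
$$\langle z,h\rangle\ge\Psi(h_\perp)-\Psi(h-h_\perp)\ge\rho-2\sqrt{2s}\,r\ge4\rho/5 .\qquad∎$$

To measure complexity, set
$$(D_s,d_s)=\big(s\log(ed/s),\,s\big)\ \text{ for vectors},\qquad D_s=d_s=s(m+n)\ \text{ for matrices}.$$
Let $\Sigma_k$ be the set of Euclidean unit elements of degree at most $k$. For $0<\varepsilon\le1$, it contains an $\varepsilon$-net of cardinality at most $\binom dk(3/\varepsilon)^k$ in the vector case, where $k\le d$. In the matrix case the bound is $(9/\varepsilon)^{(m+n+1)k}$ [CP, Lemma 3.1]. Thus, for every $k\le400s$, the set $\Sigma_k$ contains an $\varepsilon$-net whose log-cardinality is
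$$\lesssim D_s+d_s\log(e/\varepsilon).\tag{4.1}$$

**Lemma 4.2.** *One has $D(K)\lesssim D_s$. Moreover, for $0<r\le1$ there is $V\subset S^{d-1}$ with*
$$\log|V|\lesssim_LD_s+d_s\log(e/r)$$
*such that every unit vector $t$ with $\sigma_s(t)\le(\eta/3)\sqrt s\,r$ belongs to $V+\eta rK$.*

**Proof.** Let $k=400s$. As in [PV1], split $w\in K$ into consecutive blocks $w_1,w_2,\dots$ of $k$ terms each. Then
$$\sum_j\|w_j\|_2\le\|w\|_2+\Psi(w)/\sqrt k\le2,$$
and so $K\subset2\operatorname{conv}\Sigma_k$.

Let $A_0$ be a $\frac14$-net in $\Sigma_k$. The difference between a point of $\Sigma_k$ and its nearest net point has degree at most $2k$, so it lies in $\frac12\operatorname{conv}\Sigma_k$. Comparing support functions gives $\operatorname{conv}\Sigma_k\subset2\operatorname{conv}A_0$. Hence $K\subset\operatorname{conv}(4A_0)$, and the first claim follows from (4.1).

For the second claim, set $\varepsilon=\eta r/3$ and let $V$ be an $\varepsilon$-net in $\Sigma_{2s}$. Given $t$, let $t'$ consist of its first $2s$ terms. Each remaining term has size at most $\sigma_s(t)/s$. Therefore
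$$\Psi(t-t')\le\sqrt s\,\varepsilon,\qquad\|t-t'\|_2\le\sigma_s(t)/\sqrt s\le\varepsilon .$$
Choose $v\in V$ within $\varepsilon$ of $t'/\|t'\|_2$. Then $t'-v$ has degree at most $4s$ and Euclidean norm at most $2\varepsilon$. It follows that $\|t-v\|_2\le3\varepsilon$ and $\Psi(t-v)\le5\sqrt s\,\varepsilon$, and so $t-v\in\eta rK$. ∎

## 5 The two examples revisited

**Proof of Theorem 1.2 and of the upper bounds in Theorem 1.4.** Here $\tau=0$, and $C'$ denotes a sufficiently large constant that depends only on $L$.

For a fixed signal, take $V=\{t^*\}$ and
$$r=C'\,\frac{D_s+\log(2/\delta)}N+\frac{\sigma_s(t^*)}{\sqrt s}.$$
If $r>1$ there is nothing to prove. Otherwise, Lemma 4.2 gives (2.2) and Lemma 4.1 gives the sparsity equation. By Theorem 3.2, $\operatorname{err}(\hat t)\le2r$ with probability at least $1-e^{-crN}\ge1-\delta$.

For the uniform bound, let
$$r_0=C'\,\frac{D_s+d_s\log(eN/d_s)+\log(2/\delta)}N .$$
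If $r_0\le r\le1$, then $\log(e/r)\le\log(eN/d_s)$, so (2.2) holds for the set $V$ of Lemma 4.2. By Lemma 4.1 and Theorem 3.2, with probability at least $1-e^{-crN}$,
$$\operatorname{err}(\hat t)\le2r\quad\text{for every unit }t^*\text{ with }\sigma_s(t^*)\le(\eta/3)\sqrt s\,r.\tag{5.1}$$
For $r>1$, (5.1) is trivial. Hence (5.1) holds for all $r=2^jr_0$, $j\ge0$, outside an event of probability at most
$$\sum_{j\ge0}e^{-c2^jr_0N}\le2e^{-cr_0N}\le\delta .$$
Given $t^*$, apply (5.1) with the smallest admissible $j$. The corresponding $r$ is at most $\max\{r_0,\,6\sigma_s(t^*)/(\eta\sqrt s)\}$, which is the claim. ∎

**Proof of Theorem 1.5.** If $r>1$ there is nothing to prove. Otherwise, for $c_1$ large enough, (2.2) holds with the set $V$ of Lemma 4.2, and $e^{-crN}\le\delta$. Take $c_2=\theta/40$, so that $\lambda=\theta r^2/(2\rho)$, and take $c_3=\eta/3$. The claim follows from Lemmas 4.1 and 4.2 and the second part of Theorem 3.2. ∎

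## 6 Lower bounds

The term $\log(ed/s)$ comes from the choice of the support, and we obtain it by an entropy argument. The case $s=d$ goes back to [Lo, BL]. The term $\log(eN/s)$ comes from the exceptionally large cells of the tessellation, and we obtain it by a second moment argument. That computation is similar to the one for symmetric perceptrons in [APZ].

**Proof of Theorem 1.3, part 1.** We use a standard packing. There is a set $U\subset e_1^\perp$ of $(s-1)$-sparse unit vectors that is $c_0$-separated, with
$$|U|\ge4,\qquad\log|U|\ge c_0s\log(ed/s),$$
where $c_0>0$ is an absolute constant. When $d/s$ is large, one may use normalized indicators of at least $((d-1)/(4(s-1)))^{(s-1)/2}$ supports whose pairwise intersections have size less than $(s-1)/2$ [FR, Lemma 10.12]. Otherwise, a volumetric packing of $S^{s-2}$ suffices.

For $0<\varepsilon\le1$ and $u\in U$, let
$$t_u=\frac{e_1+\varepsilon u}{\sqrt{1+\varepsilon^2}} .$$
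These vectors are $s$-sparse and $(c_0\varepsilon/\sqrt2)$-separated. Choose $u$ uniformly from $U$, independently of the $X_i$, and set $t^*=t_u$.

Let $g$ be the density of $\langle X,e_1\rangle$, and let $\pi(z)$ be the probability that $Y\ne\operatorname{sign}z$ given $\langle X,e_1\rangle=z$. Such a disagreement requires $|\langle X,u\rangle|\ge|z|/\varepsilon$. By Assumption 1.1,
$$g(z)\le2L^2,\qquad g(z)\pi(z)\le2L^2e^{-|z|/(L\varepsilon)} .$$
The binary entropy of $\pi$ is at most $2\sqrt\pi$. Since conditioning reduces entropy,
$$H\big((Y_i)_i\,\big|\,(X_i)_i\big)\le NH\big(Y\,\big|\,\langle X,e_1\rangle\big)\le2N\int\sqrt{g\cdot g\pi}\,dz\le16L^3\varepsilon N.\tag{6.1}$$

Take $\varepsilon=\min\{1,\log|U|/(128L^3N)\}$. The left-hand side of (6.1) equals the mutual information between $u$ and the data, and it is now at most $\frac18\log|U|$. By Fano's inequality, no procedure identifies $u$ with probability greater than
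$$\frac18+\frac{\log2}{\log|U|}\le\frac58 .$$
An estimate within $c_0\varepsilon/3$ of $t_u$ would identify $u$, and part 1 follows. ∎

**Proof of Theorem 1.3, part 2.** It suffices to prove the bound for each of the two logarithms separately.

Keep the notation above. If the $X_i$ are such that distinct $u\in U$ produce distinct signs, then given these $X_i$ the signs have entropy $\log|U|$. By (6.1) this happens with probability at most $1/8$. So with probability at least $7/8$ two of the vectors $t_u$ produce the same signs, which gives the term $\log(ed/s)$. When $N/s$ is bounded, this term dominates the other one up to a constant.

We may therefore set $k=s-1\ge2$ and assume that $N/k\ge8^8$. Let
$$\varepsilon=c_1\frac kN\log\frac Nk,$$
where $c_1\le1$ is a small absolute constant. Note that $\varepsilon\le\sqrt{k/N}\le1/2$.

Let $G_i\in\mathbb R^k$ consist of the first $k$ coordinates of $X_i$, and let $g_i$ be its $s$-th coordinate. Call $t\in S^{k-1}$ *good* if
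$$|\langle G_i,t\rangle|>\varepsilon|g_i|\qquad\text{for all }i .$$
If $t$ is good, the two $s$-sparse unit vectors $(t\pm\varepsilon e_s)/\sqrt{1+\varepsilon^2}$ produce the same signs and are at distance at least $\varepsilon$. It remains to show that a good $t$ exists with probability at least $1/2$.

*Conditioning on the $g_i$.* Let $\gamma$ be an independent standard Gaussian variable and set $q_i=\Pr_\gamma(|\gamma|>\varepsilon|g_i|)$. For $y\ge0$, Jensen's inequality gives
$$\Pr(|\gamma|>y)=e^{-y^2/2}\,\mathbb Ee^{-y|\gamma|}\ge e^{-y-y^2/2}.$$
Hence $\mathbb E\log(1/q_i)\le2\varepsilon$ and $\mathbb E(g_i^2/q_i^2)\lesssim1$. By Markov's inequality there is an absolute constant $C_1$ such that, with probability at least $7/8$,
$$\sum_i\log(1/q_i)\le C_1\varepsilon N,\qquad\sum_ig_i^2/q_i^2\le C_1N.\tag{6.2}$$
We condition on values of the $g_i$ that satisfy (6.2).

*The second moment.* Let $\zeta$ be the normalized surface measure of the set of good points, so that $\mathbb E\zeta=\prod_iq_i$. Let $\varrho$ be the inner product of two independent uniform points of $S^{k-1}$. Then
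$$\frac{\mathbb E\zeta^2}{(\mathbb E\zeta)^2}=\mathbb E_\varrho\prod_{i=1}^N\Big(1+\frac{\psi_i(\varrho)}{q_i^2}\Big).\tag{6.3}$$
Here $\psi_i(\varrho)$ is the covariance of $1_{\{|\gamma|\le\varepsilon|g_i|\}}$ and $1_{\{|\gamma'|\le\varepsilon|g_i|\}}$, for standard Gaussian variables $\gamma,\gamma'$ with correlation $\varrho$.

The indicator is an even function. Its Hermite expansion therefore shows that $\psi_i$ is a power series in $\varrho^2$ with nonnegative coefficients and no constant term. When $\varrho^2=1-\varepsilon$, the joint density of $(\gamma,\gamma')$ is at most $1/(2\pi\sqrt\varepsilon)$, and so $\psi_i(\varrho)\le\frac2\pi\varepsilon^{3/2}g_i^2$. It follows that
$$\psi_i(\varrho)\le2\varepsilon^{3/2}g_i^2\varrho^2\qquad\text{whenever }\varrho^2\le1-\varepsilon .$$

For the remaining values of $\varrho$, we bound the $i$-th factor in (6.3) by $1/q_i$. These values have probability
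$$\Pr(\varrho^2>1-\varepsilon)=\frac{\int_0^{\sqrt\varepsilon}y^{k-2}(1-y^2)^{-1/2}\,dy}{\int_0^1y^{k-2}(1-y^2)^{-1/2}\,dy}\le\varepsilon^{(k-1)/2}.$$
Together with (6.2), this gives
$$\frac{\mathbb E\zeta^2}{(\mathbb E\zeta)^2}\le\mathbb E_\varrho\exp\big(2C_1\varepsilon^{3/2}N\varrho^2\big)+\varepsilon^{(k-1)/2}e^{C_1\varepsilon N}.$$

Now $\varepsilon^{3/2}N\le2c_1^{3/2}k$, and the moments of $k\varrho^2$ are at most those of $\gamma^2$. So the first term is at most $9/8$ when $c_1$ is small enough. If also $c_1C_1\le1/16$, the second term is at most
$$(k/N)^{k/8}(N/k)^{k/16}\le(k/N)^{1/8}\le1/8 .$$
By the Cauchy–Schwarz inequality, $\zeta>0$ with conditional probability at least $4/5$. Thus a good point exists with probability at least $\frac78\cdot\frac45>\frac12$. ∎

**Proof of the lower bounds in Theorem 1.4.** The matrices of rank at most $s$ contain a coordinate subspace of dimension $s\max\{m,n\}$, which lies between $s(m+n)/2$ and $s(m+n)$. Apply the two proofs above to signals in that subspace, with both the dimension and the sparsity equal to $s\max\{m,n\}$. The estimator also sees the remaining entries of the $X_i$, but this does not affect (6.1). ∎

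## 7 Concluding remarks

The proof explains why the normalization in (1.1) is effective. A multiple of $t^*$ is itself feasible, so minimality constrains the *error* and not only the estimator. The sparsity equation then places the error in $rK$, a set that shrinks with $r$ and whose complexity stays at $s\log(ed/s)$. An argument that uses only the bound $\|\hat t\|_1\lesssim\sqrt s\|\hat t\|_2$ loses this localization.

Our optimality statements concern random measurements. The fixed-signal bound is optimal for every distribution that satisfies Assumption 1.1, whereas we proved the necessity of $\log(eN/s)$ only for Gaussian measurements. We make no claim about the best possible designed matrix.

Some anti-concentration assumption on $X$ is unavoidable. If $X$ has $\pm1$ entries, then $e_1$ and $e_1+e_2/2$ always produce the same signs, as observed in [PV1].

Finally, the parameter $\lambda$ in Theorem 1.5 depends on $s$ and $\tau$, and we do not claim that the logarithm in $\omega(\tau)$ is necessary. It would be interesting to find a tractable procedure with no tuning parameter that attains the rate of Theorem 1.2 with an additive error $O(\tau)$.
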